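\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathcal{M}}

\title{Dimensions of Moment Varieties by Counting Monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{method of moments, hypersimplex, toric, secant, dimension}

\begin{document}

\begin{abstract}
Alexandr, Kileel and Sturmfels used tropical geometry to show that secant varieties of
hypersimplices have the expected dimension in an explicit range. We prove their theorem, in a
larger range, by subtracting pairs of rows of the Jacobian matrix and counting monomials.
We also derive their integer programming bound, together with its greedy solution, by counting
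parameters.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_1,\ldots,X_n)$ be drawn from a mixture of $r$ product distributions on $\mathbb{R}^n$.
Write $\mu^{(j)}_{ki}$ for the $i$th moment of $X_k$ in the $j$th component, so that
$\mu^{(j)}_{k0}=1$. Once the mixture weights are absorbed into these parameters, the moments
of $X$ of order $d$ are
\begin{equation}\label{eq:all}
m_{i_1\cdots i_n}\,=\,\sum_{j=1}^r \mu^{(j)}_{1i_1}\cdots\mu^{(j)}_{ni_n},
\qquad i_1+\cdots+i_n=d .
\end{equation}
These polynomials parametrize a complex projective variety $\sigma_r(\MM_{n,d})$, introduced by
Alexandr, Kileel and Sturmfels \cite{AKS}.

For $1\le d<n$, the moments with all indices in $\{0,1\}$ correspond to the $d$-subsets $I$ of
$[n]=\{1,\ldots,n\}$. With the abbreviations $x_{jk}=\mu^{(j)}_{k1}$ and
$x_j^I=\prod_{k\in I}x_{jk}$, they read
\begin{equation}\label{eq:squarefree}
m_I\,=\,x_1^I+x_2^I+\cdots+x_r^I .
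\end{equation}
They parametrize $\sigma_r(\MM_{n,(1^d)})\subseteq\PP^{\binom nd-1}$, the $r$th secant variety of
the toric variety of the hypersimplex $\Delta(n,d)$. Its dimension is at most $nr-1$.
Equality means that generic parameters $x_{jk}$ can be recovered from the $m_I$ up to finitely
many choices.

Two results are singled out in \cite{AKS} as the main ones. The first,
\cite[Theorem 25]{AKS}, bounds the dimension of $\sigma_r(\MM_{n,d})$ from above by an integer
program. The second and deeper one, \cite[Theorem 30]{AKS}, states that
$\sigma_r(\MM_{n,(1^d)})$ has dimension $nr-1$ whenever
\begin{equation}\label{eq:AKS}
\left(1+d(n-d)+\binom d2\binom{n-d}2\right) r\,\le\,\binom nd .
\end{equation}
Our principal aim is an elementary proof of that theorem. A small case shows the idea.

\begin{example}[$n=7,\ d=3,\ r=2$]
Here $m_I=y^I+z^I$, where $y$ and $z$ are vectors of seven unknowns. Suppose that the
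$35\times14$ Jacobian matrix has a nonzero kernel vector of rational functions, say with
nonzero $y$-part. Treat all unknowns except $y_3,\ldots,y_7$ as scalars.
Comparing the rows $\{1,k,l\}$ and $\{2,k,l\}$ will show that the ten monomials $y_ky_l$ with
$3\le k<l\le7$, times a common nonzero factor, lie in the span of the seven entries of the
$z$-part. This is impossible. Hence $\sigma_2(\MM_{7,(111)})\subset\PP^{34}$ has dimension~$13$.
\end{example}

Section~\ref{sec:known} reviews the earlier methods. Section~\ref{sec:hyper} contains the proof,
which is self-contained. Theorem~\ref{thm:main} carries out the count above for all $n,d,r$, and
Corollary~\ref{cor:AKS} checks that it covers every case of \eqref{eq:AKS}.
Section~\ref{sec:ILP} is independent of this and treats the integer program.

\section{Known Approaches}\label{sec:known}

The proof in \cite{AKS} selects well-separated vertices of $\Delta(n,d)$ by a packing argument,
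examines their Voronoi cells, and then invokes Draisma's lower bound on secant dimensions
\cite{Dra}. That bound rests on the tropicalization of the secant variety.

Two general theorems offer other routes. Laface, Massarenti and Rischter
\cite[Theorem~2.13]{LMR} treat the toric variety of any $(n-1)$-dimensional lattice polytope.
They show that its $r$th secant variety has dimension $nr-1$ if every hyperplane misses at least
$nr$ lattice points of the polytope. Their proof removes simplices one at a time, degenerates the
$r$ points along one-parameter subgroups, and isolates a leading term in an iterated Laplace
expansion. A hyperplane in the affine span of $\Delta(n,d)$ misses at least $\binom{n-2}{d-1}$
vertices, so their method also leads to the range in our Theorem~\ref{thm:main}.
This is the closest earlier work.

Blomenhofer and Casarotti \cite[Theorem 1.1]{BC}, building on arguments of \AA dlandsvik and
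Nenashev, treat an invariant irreducible cone of dimension $n$ in an irreducible representation of
dimension $N$. They prove non-defectivity for $r\le N/n-n$, by combining Terracini's Lemma with a
stationarity lemma for spans of generic tangent spaces. The group of monomial $n\times n$ matrices
acts irreducibly on the span of the squarefree monomials of degree $d$, so this applies to the
hypersimplex with $N=\binom nd$. For fixed $d\ge3$ and large $n$, their range is larger than ours.

The contribution of this note is therefore the proof, not the range. It needs no choice of points,
no degeneration, no convex geometry, no representation theory and no induction on $r$.
The rescaling of the Jacobian matrix below is standard for toric varieties, and it appears in
\cite{LMR}. Treating some unknowns as scalars in order to bound a rank is familiar from tensor
flattenings and from algebraic complexity \cite{Nis}. Here we apply that device to the entries of a
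kernel vector, a step we have not seen elsewhere.

\section{Hypersimplices}\label{sec:hyper}

Fix $1\le d<n$ and $r\ge1$. The dimension of $\sigma_r(\MM_{n,(1^d)})$ is one less than the
transcendence degree of the polynomials $m_I$ over $\CC$. Polynomials whose gradients are linearly
independent over the rational function field are algebraically independent, as one sees by
differentiating a relation of minimal degree. So, to obtain dimension $nr-1$, it suffices to show
that the $nr$ columns of the Jacobian matrix of \eqref{eq:squarefree} are linearly independent over
$F=\CC(x_{11},\ldots,x_{rn})$.

\begin{theorem}\label{thm:main}
The variety $\sigma_r(\MM_{n,(1^d)})$ has dimension $nr-1$ if
\begin{equation}\label{eq:ours}
n(r-1)\,<\,\binom{n-2}{d-1}.
\end{equation}
\end{theorem}

\begin{proof}
Multiply column $(j,k)$ of the Jacobian matrix by $x_{jk}$. Its entry in row $I$ becomes $x_j^I$
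if $k\in I$, and $0$ otherwise. Suppose the columns are dependent. Then there are $f_{jk}\in F$,
not all zero, with
\begin{equation}\label{eq:kernel}
\sum_{j=1}^r\, x_j^I\sum_{k\in I}f_{jk}\,=\,0\qquad\text{for all $d$-subsets $I$ of $[n]$.}
\end{equation}
After relabeling the indices $j$ and $k$, we have either $f_{11}\ne f_{12}$ or
$f_{11}=\cdots=f_{1n}\neq0$.

Let $K\subseteq F$ be the field generated over $\CC$ by all unknowns except
$x_{13},\ldots,x_{1n}$. Let $V\subseteq F$ be the $K$-linear span of the $n(r-1)$ elements
$f_{jk}$ with $j\ge2$. The summands with $j\ge2$ in \eqref{eq:kernel} lie in $V$, and hence so does
the summand with $j=1$. Let $J$ be any $(d-1)$-subset of $\{3,\ldots,n\}$.
Taking $I=\{a\}\cup J$ and dividing by $x_{1a}\in K$, we get
\[
v_a\,:=\,x_1^J\Bigl(f_{1a}+\sum_{k\in J}f_{1k}\Bigr)\,\in\,V\qquad\text{for } a=1,2 .
\]
In the first case we use $v_1-v_2=(f_{11}-f_{12})\,x_1^J$, and in the second case we use
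$v_1=d\,f_{11}\,x_1^J$. Either way, there is a nonzero $h\in F$ such that $h\,x_1^J\in V$ for all $J$.
The $x_1^J$ are distinct monomials in $x_{13},\ldots,x_{1n}$, so they are linearly independent
over $K$. Therefore $\binom{n-2}{d-1}\le\dim_KV\le n(r-1)$, contrary to \eqref{eq:ours}.
\end{proof}

To recover \cite[Theorem 30]{AKS}, it remains to compare two inequalities.

\begin{corollary}\label{cor:AKS}
If \eqref{eq:AKS} holds then $\sigma_r(\MM_{n,(1^d)})$ has the expected dimension $nr-1$.
\end{corollary}

\begin{proof}
We show that \eqref{eq:AKS} implies \eqref{eq:ours}. This is clear for $r=1$, so let $r\ge2$.
Both inequalities are invariant under $d\mapsto n-d$, so let $d\le n/2$.
Write $b$ for the coefficient of $r$ in \eqref{eq:AKS}. Since $b=\binom nd$ for $d=1,2$,
we must have $d\ge3$. Then
$b-\binom n2=\bigl(\binom d2-1\bigr)\bigl(\binom{n-d}2-1\bigr)>0$.
This gives $r\binom n2<\binom nd$, and so
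\[
\binom{n-2}{d-1}\,=\,\frac{d(n-d)}{n(n-1)}\binom nd\,>\,\frac{d(n-d)}2\,r .
\]
It now suffices to see that $d(n-d)\ge2n$. For $d\ge4$ this follows from $n-d\ge n/2$.
For $d=3$ it says $n\ge9$, which follows from $2\binom n2<\binom n3$.
\end{proof}

\begin{example}[$n=20,\ d=4$]
Condition \eqref{eq:AKS} reads $785\,r\le4845$, so it allows $r\le6$.
Condition \eqref{eq:ours} reads $20(r-1)<816$, so it allows $r\le41$.
\end{example}

The next example displays the space $V$ in a case where a kernel vector does exist.

\begin{example}[$n=5,\ d=2,\ r=2$]
The moments $m_{kl}=y_ky_l+z_kz_l$ parametrize the pentad hypersurface in $\PP^9$ from factor
analysis \cite{DSS}. Its dimension is $8$ rather than $9$. An infinitesimal rotation of the pairs
$(y_k,z_k)$ gives the solution $f_{1k}=z_k/y_k$, $f_{2k}=-y_k/z_k$ of \eqref{eq:kernel}.
Here $V$ has the $K$-basis $1,y_3,y_4,y_5$, and $h=z_1/y_1-z_2/y_2$ lies in $K$.
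Thus $V$ has room for the three elements $hy_3,hy_4,hy_5$.
\end{example}

\section{Integer Programming}\label{sec:ILP}

We now return to all the moments in \eqref{eq:all}, with $n,d,r\ge1$ arbitrary.
For $S\subseteq[d]$, let $\rho(S)$ be the number of moments $m_{i_1\cdots i_n}$ that have at least
one index in $S$. This is the quantity $\sum_{\lambda\cap S\ne\emptyset}|N_\lambda|$ in \cite{AKS}.
For $c\in\mathbb{Z}^d$ we set $c(S)=\sum_{i\in S}c_i$. The integer program in question is
\begin{equation}\label{eq:ILP}
\begin{aligned}
&\text{maximize}\quad c([d])-1\\
&\text{subject to}\quad 0\le c_i\le nr\ \text{ for } i\in[d],\qquad
c(S)\le\rho(S)\ \text{ for } S\subseteq[d].
\end{aligned}
\end{equation}
By \cite[Theorem 25]{AKS}, its value is an upper bound for the dimension of $\sigma_r(\MM_{n,d})$.
The proof given there, from the sparsity of the Jacobian matrix, is already short.
A second argument, by linear programming duality, shows that greedy solutions are optimal
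\cite[Theorem 26]{AKS}. The gain in this section is modest: one count gives both statements, with
neither Jacobians nor the dual program. The step on unions of tight sets also occurs in \cite{AKS},
and it goes back to Edmonds' theory of polymatroids \cite{Edm}.

Call a feasible point $c$ \emph{maximal} if no $c+e_i$ is feasible. Any greedy procedure that raises
coordinates for as long as possible ends at such a point. Set $\beta(S)=\rho(S)+nr\,(d-|S|)$.

\begin{theorem}\label{thm:ILP}
Every maximal feasible point $c$ of \eqref{eq:ILP} satisfies
\[
\dim\sigma_r(\MM_{n,d})\,\le\,\min_{S\subseteq[d]}\beta(S)-1\,=\,c([d])-1 .
\]
Hence all maximal points are optimal, and the value of \eqref{eq:ILP} bounds the dimension from above.
\end{theorem}

\begin{proof}
A moment with no index in $S$ is a polynomial in the $nr(d-|S|)$ parameters $\mu^{(j)}_{ki}$ with
$i\in[d]\setminus S$. There are $\rho(S)$ other moments. So the transcendence degree of all moments
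is at most $\beta(S)$. This is the inequality.

The constraints give $c([d])\le\beta(S)$ for all $S$, and we must find a set where equality holds.
Call $S$ \emph{tight} if $c(S)=\rho(S)$. The empty set is tight. If $S$ and $T$ are tight then so is
$S\cup T$, since
\[
c(S\cup T)\,=\,c(S)+c(T)-c(S\cap T)\,\ge\,\rho(S)+\rho(T)-\rho(S\cap T)\,\ge\,\rho(S\cup T).
\]
The last step holds because a moment with an index in $S\cap T$ is counted by both $\rho(S)$ and
$\rho(T)$. Thus the union $U$ of all tight sets is tight. For $i\notin U$ we have $c_i=nr$, as
otherwise $c+e_i$ would be feasible. Therefore $c([d])=\beta(U)$.
\end{proof}

\begin{example}[$n=4,\ d=12$]
The sets $\{12\}$, $\{11,12\}$, $\{10,11,12\}$ and $\{9,10,11,12\}$ have $\rho=4,16,40,80$. They give
\[
\dim\sigma_r(\MM_{4,12})\,\le\,\min\{\,44r+3,\ 40r+15,\ 36r+39,\ 32r+79\,\}.
\]
For $r=1,\ldots,11$, the right-hand side reproduces the dimensions $47,91,135,175,\ldots,399,431$
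reported in \cite[Example 28]{AKS}.
\end{example}

\end{document}
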